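\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\Z{{\mathbb Z}}
\def\F{{\cal F}}\def\V{{\cal V}}
\def\g{\gamma}\def\e{\varepsilon}\def\th{\theta}\def\ii{{\rm i}}
\newcommand{\ps}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf\em #1}:}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]

\title{\textbf{Stochastic Approximation with Averaging Innovation:\\ Mean Lyapunov Functions and Optimal Steps}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laruelle and Pag\`es proved the almost sure convergence of stochastic approximation procedures whose innovations average at a given rate, assuming a pathwise Lyapunov function. We show that a Lyapunov condition in the mean is enough when it holds uniformly at infinity. The updates may then be discontinuous, and no rate is needed for steps of order $1/n$. When the mean reversion fades at infinity, we determine exactly which steps $n^{-a}$ prevent the procedure from escaping, in terms of the averaging rate, the regularity of the updates and the strength of the reversion. In particular, for stationary innovations with rate $n^{-\beta}$, the range $a>1-\beta/2$ of the Laruelle--Pag\`es theorem extends to $a>1/(1+\beta)$, and no further.
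\end{abstract}

\paragraph{Keywords} \textit{Stochastic approximation, averaging innovation, Lyapunov function, stability, ergodic process, quasi-Monte Carlo, discontinuous dynamics.}

\medskip\noindent{\em AMS Classification:} 62L20, secondary: 37A30, 60G10, 65C05.

\section{Introduction}

This paper deals with the almost sure behaviour of the $\R^d$-valued procedure
\begin{equation}\label{algo}
\th_{n+1}=\th_n-\g_{n+1}\big(H(\th_n,Y_n)+\Delta M_{n+1}\big),\quad n\ge0.
\end{equation}
The $\Delta M_n$ are martingale increments. The $\R^q$-valued innovations $Y_n$ may be simulated, deterministic or observed, and we only know that some of their time averages converge to integrals against a distribution $\nu$. The procedure searches for a zero $\th^*$ of $h(\th)=\int H(\th,y)\nu(dy)$.

Laruelle and Pag\`es \cite[Theorem 2.1]{LP} proved that $\th_n\to\th^*$, with no projection and no continuity of $H$, under three main assumptions. The averages of $H(\th^*,Y_k)$ are $O(\e_n)$, both $a.s.$ and in $L^p$. There is a function $L$ which satisfies a strict form of the {\em pathwise} Lyapunov inequality
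\begin{equation}\label{pathwise}
\ps{\nabla L(\th)}{H(\th,y)-H(\th^*,y)}\ge0\quad\mbox{for all }\th,y.
\end{equation}
Finally, the steps are non-increasing, have infinite sum, and satisfy
\begin{equation}\label{LPstep}
n\e_n\g_n\to0,\qquad \sum_{n\ge1} n\e_n\max(\g_n^2,|\Delta\g_{n+1}|)<\infty .
\end{equation}
For $\e_n=n^{-\beta}$ and $\g_n=cn^{-a}$ this means $1-\beta/2<a\le1$. (The remark after their theorem announces $1-\beta<a\le1$. We will see that the theorem fails in the extra range.)

One would like to keep only the usual condition $\ps{\nabla L}{h}>0$ and the first half of (\ref{LPstep}). We determine how much of this is true.

First, under local conditions of this kind, the procedure either converges to $\th^*$ or tends to infinity. The second case is ruled out if the mean reversion is uniform at infinity (Theorem \ref{T1}). This covers every stationary ergodic sequence when $n\g_n$ is bounded, and every vanishing step for the usual quasi-Monte Carlo sequences. Neither (\ref{pathwise}), nor a rate, nor the continuity of $H$ is required.

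Second, when the reversion fades at infinity the procedure can escape, and there is an exact threshold. Let $s\in(0,\infty]$ be the order of regularity of the problem, defined in Section \ref{weak}. Assumption (\ref{pathwise}) gives $s=\infty$, and a Lipschitz $H$ gives $s=1$. Let $\kappa\in[0,\infty]$ be the exponent at which the reversion decays, $\kappa=\infty$ meaning no restriction. Set
\begin{equation}\label{r}
r=\frac{s}{s+1}\,(a+\beta-1)\quad\mbox{in case (I)},\qquad r=\frac{s}{s+\beta}\,a\beta\quad\mbox{in case (II)},
\end{equation}
where the fractions equal $1$ if $s=\infty$. In case (I) the rate $n^{-\beta}$ holds $a.s.$ from time $0$. In case (II) it holds in $L^2$ from every starting time, as it does for stationary innovations. Theorems \ref{T2} and \ref{T3} show that escape is impossible for all such procedures {\em if and only if}
\[
r>\frac{\kappa}{1+\kappa}\,(1-a).
\]
Here are some special cases. A martingale term requires $a>1/2$ in addition.
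\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ccc}
 & $\kappa=0$ & $\kappa=\infty,\ s=\infty$ & $\kappa=\infty,\ s=1$\\ \hline
(I) & $a>1-\beta$ & $a>1-\beta/2$ & $a>1-\beta/3$\\
(II) & $a>0$ & $a>1/(1+\beta)$ & $a>(1+\beta)/(1+2\beta)$
\end{tabular}
\end{center}
The convergence theorem of \cite{LP} is contained in the top middle entry.

The closest later result is due to Liu, Chen and Zhang \cite{LCZ}. They extend the stability theorem of Borkar and Meyn \cite{BM} to noise satisfying a law of large numbers. They assume that $H$ is Lipschitz in $\th$ and has a scaling limit with a stable mean flow, so that the reversion is linear at infinity. Lipschitz updates and linear reversion are also assumed in \cite{BCDKM} for Markov noise, and in \cite{NNNM}, where the exact step range is found for martingale noise with $p$ moments. Exponents $a\le1/2$ are treated in \cite{LM} for strongly ergodic chains and in \cite{CDBM} for quasi-periodic signals. Discontinuous updates appear in \cite{FMSV,NY}, with boundedness assumed or enforced by truncation. Weak reversion is allowed in \cite{BMP}, given a regular solution of a Poisson equation. We know of no earlier exact threshold for averaging innovations under fading reversion.

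Several of our tools are borrowed. The averaging condition of Theorem \ref{T1} is that of Kushner and Clark \cite{KC,KY}, and the level set argument is classical \cite{Del,AMP}. Lower envelopes are used as in Wald's consistency proof \cite{Wald}. The function $\sqrt{1+L}$ and the summation by parts come from \cite{LP}; the latter is a form of the perturbed Lyapunov function method \cite{KY}.

Section \ref{S2} contains the two convergence theorems. Sections \ref{S3} and \ref{S4} apply them to quasi-random and to random innovations. Section \ref{S5} gives the examples which prove optimality.

\medskip\noindent{\bf Notations} We write $\ps{\cdot}{\cdot}$ for the inner product, $\nu(f)=\int f\,d\nu$ and $\Gamma_n=\g_1+\dots+\g_n$. The letter $C$ denotes deterministic constants which may change from line to line, and $x\asymp x'$ means $x/C\le x'\le Cx$.

\section{Framework and main theoretical results}\label{S2}

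\subsection{Framework and assumptions}

The following assumptions are in force throughout. The steps are deterministic, positive and non-increasing, with $\g_n\to0$ and $\Gamma_n\to\infty$. The function $H$ is Borel. There is a filtration $(\F_n)$ for which $\th_0$ is $\F_0$-measurable, $(Y_n)$ is adapted and the $\Delta M_n$ are martingale increments. The function $L:\R^d\to\R_+$ is of class $C^1$, and
\[
\nabla L\mbox{ is Lipschitz},\qquad|\nabla L|^2\le C(1+L),\qquad \lim_{|\th|\to\infty}L(\th)=\infty .
\]
We fix $\alpha\in[0,1]$ and set
\[
\Lambda=\sqrt{1+L},\qquad \ell=\Lambda^\alpha,\qquad V=\int_1^\Lambda t^{-\alpha}dt,\qquad F(\th,y)=\ps{\nabla V(\th)}{H(\th,y)} .
\]
We assume that $|H(\th,y)|\le\phi(y)\ell(\th)$ for a Borel function $\phi\ge1$. The value $\alpha=1$ is the growth condition of \cite{LP}, and $\alpha=0$ suits bounded updates. Finally, either $\Delta M_n\equiv0$, or
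\begin{equation}\label{mart}
\E\big[|\Delta M_{n+1}|^2\,|\,\F_n\big]\le\phi(Y_n)^2\ell(\th_n)^2\quad\mbox{and}\quad\sum_n\g_{n+1}^2\phi(Y_n)^2<\infty\quad a.s.
\end{equation}
Put $\xi_n=\phi(Y_n)+|\Delta M_{n+1}|/\ell(\th_n)$, so that $|\th_{n+1}-\th_n|\le\g_{n+1}\xi_n\ell(\th_n)$.

\begin{lem}\label{L1}
The function $\ell$ is Lipschitz and $|\nabla V|\le C/\ell$, so that $|F|\le C\phi$. There is $z_0>0$ such that $|\th'-\th|\le z_0\ell(\th)$ implies
\[
1/2\le\ell(\th')/\ell(\th)\le2\quad\mbox{and}\quad|\nabla V(\th')-\nabla V(\th)|\le C|\th'-\th|/\ell(\th)^2 .
\]
The sequence $Z_n=\sum_{k<n}\g_{k+1}\ps{\nabla V(\th_k)}{\Delta M_{k+1}}$ converges $a.s.$, and
\begin{equation}\label{basic}
V(\th_{n+1})+Z_{n+1}\le V(\th_n)+Z_n-\g_{n+1}F(\th_n,Y_n)+C\g_{n+1}^2\xi_n^2 .
\end{equation}
\end{lem}

\begin{proof}
As in \cite[Lemma 2.1]{LP}, $\nabla\Lambda=\nabla L/(2\Lambda)$ is bounded, and
\[
\Lambda(\th)\big(\nabla\Lambda(\th')-\nabla\Lambda(\th)\big)=\tfrac12\big(\nabla L(\th')-\nabla L(\th)\big)+\nabla\Lambda(\th')\big(\Lambda(\th)-\Lambda(\th')\big)
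\]
has norm at most $C|\th'-\th|$. Since $\nabla V=\nabla\Lambda/\ell$ and $1\le\ell\le\Lambda$, the first claims follow. The conditional variances of the increments of $Z$ have a finite sum by (\ref{mart}), so $Z_n$ converges. As $V$ is a concave function of $\Lambda$,
\[
V(\th+z)-V(\th)\le\frac{\Lambda(\th+z)-\Lambda(\th)}{\ell(\th)}\le\ps{\nabla V(\th)}{z}+C\frac{|z|^2}{\ell(\th)^2},
\]
which gives (\ref{basic}).
\end{proof}

We denote by $\V_\g$ the vector space of Borel functions $f\in L^1(\nu)$ such that
\[
\sup\Big\{\Big|\sum_{k=n}^{m-1}\g_{k+1}\big(f(Y_k)-\nu(f)\big)\Big|:\ m\ge n,\ \Gamma_m-\Gamma_n\le1\Big\}\underset{n\to\infty}{\longrightarrow}0\quad a.s.
\]

\begin{lem}\label{L2}
Let $f\in L^1(\nu)$ and $S_n=\sum_{k<n}(f(Y_k)-\nu(f))$. Then $f\in\V_\g$ in each of the following cases.

$(i)$ $A.s.$, $|S_n|\le n\e_n$ for a possibly random sequence $\e_n\downarrow0$ with $n\e_n\g_n\to0$. In particular this holds if $S_n=o(n)$ $a.s.$ and $\sup_n n\g_n<\infty$.

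$(ii)$ $f$ is bounded and, $a.s.$, $\sup_n|S_{n+m}-S_n|=o(m)$.
\end{lem}

\begin{proof}
Summation by parts gives
\begin{equation}\label{abel}
\sum_{k=n}^{m-1}\g_{k+1}(S_{k+1}-S_k)=\g_mS_m-\g_nS_n+\sum_{k=n}^{m-1}(\g_k-\g_{k+1})S_k .
\end{equation}
In case $(i)$ the first two terms tend to $0$. The last one is at most $\e_n\sum_{k=n}^{m-1}k(\g_k-\g_{k+1})\le\e_n(n\g_n+1)$. For the particular case, take $\e_n=\sup_{k\ge n}|S_k|/k$.

In case $(ii)$, for each $\delta>0$ there is an $a.s.$ finite $K$ with $|S_k-S_n|\le\delta(k-n)+K$ for all $k\ge n$. Applying (\ref{abel}) to $S_k-S_n$ gives the bound $\delta(\Gamma_m-\Gamma_n)+K\g_n$.
\end{proof}

\begin{defi}
A set $A\subset\R^d$ is {\em reverting} if there are $u>0$ and finitely many $g_i\in\V_\g$ with $\nu(g_i)>0$ such that, for each $\th\in A$, one of them satisfies
\[
F(\th',y)\ge g_i(y)\quad\mbox{for all $y$ and all $\th'$ with }|\th'-\th|\le u\ell(\th).
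\]
A point $\th$ is reverting if $\{\th\}$ is.
\end{defi}

The functions $g_i$ may take negative values: only their means have to be positive. A reverting point has a reverting neighbourhood, and finite unions of reverting sets are reverting. Hence a compact set of reverting points is reverting.

There is a similar criterion at infinity. Let $\overline{\R}{}^d$ be the compactification of $\R^d$ by the sphere of directions. Suppose that each point at infinity has a neighbourhood $U$, and a function $g\in\V_\g$ with $\nu(g)>0$, such that $F(\th,y)\ge g(y)$ for all $\th\in U\cap\R^d$ and all $y$. Then the complement of some ball is reverting. This follows from the compactness of the sphere and the bound $\ell(\th)\le C(1+|\th|)$.

\subsection{Main result under uniform mean reversion}

\begin{theo}\label{T1}
Assume that $\phi\in\V_\g$.

\noindent$(a)$ {\rm Boundedness.} If the complement of some ball is reverting, then $\limsup_n|\th_n|$ is $a.s.$ bounded by a deterministic constant.

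\noindent$(b)$ {\rm Dichotomy.} If every $\th\ne\th^*$ is reverting then, $a.s.$, either $\th_n\to\th^*$ or $|\th_n|\to\infty$.

\noindent Under both assumptions, $\th_n\to\th^*$ $a.s.$
\end{theo}

\begin{proof}
\step{First step} Fix $\tau\in(0,1/2]$ and let $n^+$ be the first $m$ with $\Gamma_m-\Gamma_n\ge\tau$. By (\ref{mart}), $\E[\xi_k|\F_k]\le2\phi(Y_k)$ and the series $\sum_k\g_{k+1}(\xi_k-\E[\xi_k|\F_k])$ converges $a.s.$ Since $\phi\in\V_\g$, we have $a.s.$
\[
\g_{n+1}\xi_n\to0,\qquad\sum_{k=n}^{n^+-1}\g_{k+1}\xi_k\le2\nu(\phi)\tau+o(1),\qquad\mbox{hence}\quad\sum_{k=n}^{n^+-1}\g_{k+1}^2\xi_k^2\to0 .
\]
By (\ref{basic}) there is a constant $C_1$, independent of $\tau$, such that for all large $n$
\begin{equation}\label{up}
V(\th_m)\le V(\th_n)+C_1\tau,\qquad n\le m\le n^+ .
\end{equation}

\step{Second step} Let $0\le v<w\le\infty$ and suppose that $A=\{v\le V\le w\}$ is reverting, with radius $u\le z_0$ and functions $g_i$. We claim that $\limsup_nV(\th_n)\le v$ $a.s.$ on the event that $V(\th_n)\le w$ infinitely often.

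Take $\tau$ so small that $6\nu(\phi)\tau\le u$ and $v+C_1\tau\le w$, and let $n$ be large. As long as $|\th_k-\th_n|\le u\ell(\th_n)$, we have $\ell(\th_k)\le2\ell(\th_n)$. By induction and the first step, $|\th_k-\th_n|\le u\ell(\th_n)$ for all $k\in[n,n^+]$.

If $\th_n\in A$, there is therefore an index $i$ with $F(\th_k,Y_k)\ge g_i(Y_k)$ for all these $k$. Let $\mu=\min_i\nu(g_i)$. Since there are finitely many $g_i$, all in $\V_\g$, (\ref{basic}) gives for large $n$
\[
\th_n\in A\ \Longrightarrow\ V(\th_{n^+})\le V(\th_n)-\mu\tau/2 .
\]
Start from a large $n_0$ with $V(\th_{n_0})\le w$ and set $n_{j+1}=n_j^+$. The sequence $V(\th_{n_j})$ decreases by at least $\mu\tau/2$ at each stage until it falls below $v$. From then on it stays below $v+C_1\tau$. By (\ref{up}), $\limsup_nV(\th_n)\le v+2C_1\tau$. Letting $\tau\to0$ along a sequence proves the claim.

\step{Third step} For $(a)$, take $w=\infty$ and $v$ large. For $(b)$, note that $\nabla V\ne0$ at a reverting point. Hence $\th^*$ is the only minimum point of the coercive function $V$. For rational $V(\th^*)<v<w$, the set $\{v\le V\le w\}$ is compact and consists of reverting points. So, unless $|\th_n|\to\infty$, we have $V(\th_n)\to V(\th^*)$, that is, $\th_n\to\th^*$.
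\end{proof}

\noindent{\bf Remark.} Some uniformity at infinity is needed even if $h(\th)=\th$ and $H$ is Lipschitz in $\th$. Let $\zeta$ be smooth and compactly supported with $\zeta(0)=1$. Put $H(\th,0)=\th$ and $H(\th,y)=\th\,(1-2\zeta(\log|\th|-1/y))$ for $y>0$. With $\th_0=3$ and $Y_n=1/\log\th_n$, we get $\th_{n+1}=(1+\g_{n+1})\th_n\to\infty$. Yet, for each fixed $\th$, $H(\th,Y_n)=\th$ for all large $n$.

\subsection{The case of weak mean reversion}\label{weak}

For $u\in(0,1]$ and $T:\R^d\to\R$, set
\[
\|T\|_u=\sup|T|+u\sup_{\th\ne\th'}\ell(\th)\frac{|T(\th')-T(\th)|}{|\th'-\th|}.
\]
By Lemma \ref{L1}, pairs with $|\th'-\th|>z_0\ell(\th)$ contribute at most $C\sup|T|$. In particular $\|T\|_u\le C(\sup|T|+u\sup\ell|\nabla T|)$ for $T$ of class $C^1$.

We replace (\ref{pathwise}) by the following assumption, in which $s\in(0,\infty]$.

\medskip\noindent$(A_s)$ There are a Borel function $D\ge0$ and, for each $u\in(0,1]$, a Borel function $G_u$, continuous in $\th$, such that
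\[
F(\th,y)\ge D(\th,y)+G_u(\th,y)-u^s\phi(y)\quad\mbox{for all }\th,y.
\]
When $s=\infty$, only $u=1$ is considered and $u^s$ is read as $0$.

\medskip
Here $D$ is the reversion, and $G_u$ is a fluctuation which has to average out. With $\sigma^u_{n,m}=\big\|\sum_{k=n}^{n+m-1}G_u(\cdot,Y_k)\big\|_u$, we assume one of the following:
\begin{itemize}
\item[(I)] there is an $a.s.$ finite $K$ such that $\sigma^u_{0,m}\le Km\e_m$ for all $u$ and $m$;
\item[(II)] $\|\sigma^u_{n,m}\|_{L^2(\P)}\le Cm\e_m$ for all $u$, $n$ and $m$.
\end{itemize}
Proposition \ref{P1} gives concrete conditions for this. We call $D$ {\em strict} if $\th^*$ is the only minimum point of $L$ and, for each compact set ${\cal K}\not\ni\th^*$, there is a Borel function $\chi\ge0$ with
\[
D(\th,y)\ge\chi(y)\mbox{ on }{\cal K}\times\R^q,\qquad\liminf_n\frac1n\sum_{k<n}\chi(Y_k)>0\quad a.s.
\]

\begin{theo}\label{T2}
Assume $(A_s)$ and $\sup_n\E\,\phi(Y_n)^2<\infty$.

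\noindent$(a)$ {\rm General steps.} Suppose that $s=\infty$, that {\rm(I)} and (\ref{LPstep}) hold, and that $\sum_n\g_n^2<\infty$. Then, $a.s.$, $V(\th_n)$ has a finite limit and $\sum_n\g_{n+1}D(\th_n,Y_n)<\infty$. If $D$ is strict, then $\th_n\to\th^*$ $a.s.$

\smallskip\noindent
Now let $\g_n=cn^{-a}$ and $\e_n=n^{-\beta}$ with $a,\beta\in(0,1]$. Assume {\rm(I)} or {\rm(II)}, and define $r$ by (\ref{r}).

\noindent$(b)$ {\rm Arbitrarily weak reversion.} If $r>1-a$, the conclusions of $(a)$ hold.

\noindent$(c)$ {\rm Polynomial reversion.} Let $\kappa\in[0,\infty)$ and $c_0>0$. Suppose that $D(\th,y)\ge c_0(1+V(\th))^{-\kappa}$ for all $y$ and all $\th$ outside a ball. If $r>\frac{\kappa}{1+\kappa}(1-a)$, then $\P(|\th_n|\to\infty)=0$. Hence $\th_n\to\th^*$ $a.s.$ if the assumptions of Theorem \ref{T1}$(b)$ also hold.
\end{theo}

\begin{proof}
Note that $\sup_n\E\,\xi_n^2<\infty$. Set
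\[
Q_n=V(\th_n)+\sum_{k<n}\g_{k+1}D(\th_k,Y_k)+Z_n .
\]

\step{First step} Fix $u$ and an origin $n_0$. For $k\ge n_0$, put $S_k=\sum_{j=n_0}^{k-1}G_u(\cdot,Y_j)$ and $\sigma_k=\|S_k\|_u$. For $k\ge1$ we have the identity
\begin{align*}
\g_{k+1}G_u(\th_k,Y_k)={}&\g_{k+1}S_{k+1}(\th_{k+1})-\g_kS_k(\th_k)+(\g_k-\g_{k+1})S_k(\th_k)\\
&-\g_{k+1}\big(S_{k+1}(\th_{k+1})-S_{k+1}(\th_k)\big).
\end{align*}
The last term is at most $\g_{k+1}^2\xi_k\sigma_{k+1}/u$ in absolute value. Summing (\ref{basic}) and using $(A_s)$, we get for $\max(n_0,1)\le n\le n'$
\begin{equation}\label{key}
Q_{n'}-Q_n\le\g_n\sigma_n+\g_{n'}\sigma_{n'}+\sum_{k=n}^{n'-1}R_k,
\end{equation}
where
\[
R_k=(\g_k-\g_{k+1})\sigma_k+\g_{k+1}^2\xi_k\sigma_{k+1}/u+\g_{k+1}u^s\xi_k+C\g_{k+1}^2\xi_k^2 .
\]

\step{Second step} We prove $(a)$. Take $u=1$ and $n_0=0$, so that $\sigma_k\le Kk\e_k$. The series $\sum\g_{k+1}^2(k+1)\e_{k+1}\xi_k$ and $\sum\g_{k+1}^2\xi_k^2$ have finite expectations. With (\ref{LPstep}), this gives $\sum R_k<\infty$ and $\g_n\sigma_n\to0$ $a.s.$ Hence
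\begin{equation}\label{cauchy}
\sup_{n'\ge n}(Q_{n'}-Q_n)\underset{n\to\infty}{\longrightarrow}0\quad a.s.
\end{equation}
The sequence $Q_n$ is bounded below because $Z_n$ converges, so it has a finite limit. Since $V\ge0$ and $D\ge0$, the series $\sum\g_{k+1}D(\th_k,Y_k)$ converges, and then so does $V(\th_n)$.

Let $D$ be strict. If $\lim V(\th_n)>V(\th^*)$, then $\th_n$ eventually stays in one of the compact sets $\{V(\th^*)+1/j\le V\le j\}$. The corresponding $\chi$ then satisfies $\sum\g_{k+1}\chi(Y_k)<\infty$. But, $a.s.$, $\sum_{k<n}\chi(Y_k)\ge\delta n-K'$ for some $\delta>0$ and some finite $K'$. Summation by parts gives $\sum_{k<n}\g_{k+1}\chi(Y_k)\ge\delta\Gamma_n-K'\g_1\to\infty$, a contradiction. So $\th_n\to\th^*$.

\step{Third step} In $(b)$ and $(c)$ we have $r>0$, and (\ref{r}) gives $r\le\min(a,\beta)$. For $N$ a power of $2$, put
\[
E_N=\max_{N\le n\le n'\le2N}(Q_{n'}-Q_n),\qquad x=\max(1-a-r,\ \tfrac12-a).
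\]
We claim that, for every $\delta>0$,
\begin{equation}\label{epoch}
E_N=O(N^{x+\delta})\quad a.s.
\end{equation}
On $[N,2N]$ we use $u=N^{-r/s}$, with $u=1$ if $s=\infty$. Thus $u^s\le N^{-r}$.

{\em Case} (I). Take $n_0=0$. By (\ref{key}), $E_N\le(1+K)E_N'$, where $E_N'\ge0$ and
\[
\E\,E_N'\le CN^{1-a}\big(N^{-\beta}+N^{1-a-\beta}/u+u^s+N^{-a}\big)\le CN^{1-a-r}.
\]
We used $r+r/s=a+\beta-1$. The Markov inequality and the Borel--Cantelli lemma give (\ref{epoch}).

{\em Case} (II). Here $r/s\le a$, so $1\le uN^a\le N$. Let $m$ be the largest power of $2$ not exceeding $uN^a$. Then
\[
m\g_N\asymp u,\qquad m^{-\beta}\asymp N^{-\beta(a-r/s)}=N^{-r}.
\]
Cut $[N,2N]$ into $N/m$ blocks of length $m$. On each block apply (\ref{key}), with the left end of the block as origin. Let $\sigma^*$ be the largest of all the resulting $\sigma_k$. Then
\[
E_N\le2\g_N\sigma^*+\sum_{\mbox{\scriptsize blocks }[n,n+m]}\Big(\g_N\sigma^u_{n,m}+\sum_{k=n}^{n+m-1}R_k\Big).
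\]
By (II) and the Cauchy--Schwarz inequality, each block contributes in expectation at most
\[
C\big(\g_Nm^{1-\beta}+\g_N^2m^{2-\beta}/u+m\g_Nu^s+m\g_N^2\big)\le Cm\g_NN^{-r}.
\]
The sum over the blocks thus has expectation at most $CN^{1-a-r}$.

To bound $\sigma^*$ we use the Rademacher--Menshov argument. An initial segment of a block is a disjoint union of dyadic intervals of distinct lengths $2^l\le m$. There are $N2^{-l}$ dyadic intervals of length $2^l$ in $[N,2N)$. Therefore
\[
\|\sigma^*\|_{L^2}\le C\sum_{2^l\le m}(N2^{-l})^{1/2}2^{l(1-\beta)}\le C\log(2N)\big(N^{1/2}+(N/m)^{1/2}m^{1-\beta}\big).
\]
As $(N/m)^{1/2}\le N/m$, we get $\E\,E_N\le CN^x\log(2N)$, and (\ref{epoch}) follows again.

\step{Fourth step} If $r>1-a$, then $a>1/2$ because $r\le a$, so $x<0$. Hence $\sum_NE_N<\infty$ $a.s.$ and (\ref{cauchy}) holds. We conclude as in the second step. This proves $(b)$, and $(c)$ in this range.

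If $r\le1-a$, then $r\le1/2$, so $x=1-a-r\ge0$. By (\ref{epoch}), both $V(\th_n)$ and $\sum_{k<n}\g_{k+1}D(\th_k,Y_k)$ are $a.s.$ $O(n^{x+\delta})$. On $\{|\th_n|\to\infty\}$, the lower bound on $D$ then gives
\[
\liminf_n\ n^{-(1-a)+\kappa(x+\delta)}\sum_{n/2\le k<n}\g_{k+1}D(\th_k,Y_k)>0 .
\]
The assumption of $(c)$ reads $(1+\kappa)x<1-a$. So the two estimates are incompatible for small $\delta$.
\end{proof}

Say that a family of functions $f$ {\em averages} if (I), respectively (II), holds with $\sigma^u_{n,m}$ replaced by $\sup_f|\sum_{k=n}^{n+m-1}(f(Y_k)-\nu(f))|$. Put $\bar F=\ps{\nabla V}{h}$.

\begin{prop}\label{P1}
Assumption $(A_s)$ holds with the corresponding condition {\rm(I)} or {\rm(II)}, after multiplying $\phi$ by a constant, in each of the following cases. In $(ii)$--$(iv)$ we assume only the usual Lyapunov condition $\bar F\ge0$, together with $\phi\in L^1(\nu)$, and we take $D=\bar F$.

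$(i)$ {\rm Pathwise Lyapunov function, $s=\infty$.} Inequality (\ref{pathwise}) holds, $h(\th^*)=0$, and the coordinates of $H(\th^*,\cdot)$ average.

$(ii)$ {\rm Affine or multiplicative noise, $s=\infty$.} $H(\th,y)=\sum_ib_i(y)h_i(\th)$ is a finite sum, the $h_i$ are Lipschitz with $|h_i|\le C\ell$, and the real functions $b_i$ average.

$(iii)$ {\rm H\"older regularity, $s<\infty$.} The family of the $F(\th,\cdot)$ averages. For all $\th,y$, the map $z\mapsto F(\th+\ell(\th)z,y)$ differs from some polynomial of degree $<s$ by at most $C\phi(y)|z|^s$ on $\{|z|\le z_0\}$. For $s\le1$, this last condition holds if $|H(\th',y)-H(\th,y)|\le\phi(y)\ell(\th)^{1-s}|\th'-\th|^s$.

$(iv)$ {\rm Discontinuous updates, $s<\infty$.} There are Borel functions $F_u$, with $|F_u|\le C\phi$, such that the family of all the $F_u(x,\cdot)$ averages and, whenever $|x-\th|\le z_0u\ell(\th)$,
\[
F_u(x,\cdot)\le F(\th,\cdot)\quad\mbox{and}\quad\nu(F_u(x,\cdot))\ge\bar F(\th)-Cu^s .
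\]
\end{prop}

\begin{proof}
In case $(i)$, take $G_1=\ps{\nabla V(\th)}{H(\th^*,y)}$ and $D=F-G_1$. In case $(ii)$, take $G_1=\sum_i(b_i(y)-\nu(b_i))\ps{\nabla V}{h_i}(\th)$. By Lemma \ref{L1}, the coordinates of $\nabla V$ and the functions $\ps{\nabla V}{h_i}$ have finite norm $\|\cdot\|_1$, which settles both cases.

Let $J$ be a smooth kernel of integral $1$, supported in $\{|z|\le z_0\}$. For $T$ bounded and Borel, set
\[
J_uT(\th)=\int T(\th+u\ell(\th)z)J(z)\,dz=\int T(x)J\Big(\frac{x-\th}{u\ell(\th)}\Big)\frac{dx}{(u\ell(\th))^d}.
\]
Differentiating the second expression, with $\nabla\ell$ bounded, gives $\|J_uT\|_u\le C\sup|T|$.

In case $(iii)$, choose $J$ with vanishing moments of all positive orders $<s$. Then $|J_uF-F|\le Cu^s\phi$, and by integration $|J_u\bar F-\bar F|\le Cu^s$. So $G_u=J_u(F-\bar F)$ is suitable. The statement about $s\le1$ follows from Lemma \ref{L1}.

In case $(iv)$, choose $J\ge0$ and let $G_u(\cdot,y)$ be the image under $J_u$ of $x\mapsto F_u(x,y)-\nu(F_u(x,\cdot))$. Then $G_u\le F-\bar F+Cu^s$.
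\end{proof}

\paragraph{\sc Back to the pathwise setting.} We read the assumptions of \cite[Theorem 2.1]{LP} as they are used in its proof. That is, $L$ is coercive, $h(\th^*)=0$, $\liminf_n n\e_n>0$, and the functions $\chi_\delta$ of the strict Lyapunov condition have Ces\`aro means with a positive lower limit.

Then $\sum\g_n^2<\infty$ and Proposition \ref{P1}$(i)$ applies with $\alpha=1$. The strict Lyapunov condition forces $\nabla L\ne0$ off $\th^*$ and makes $D$ strict. So Theorem \ref{T2}$(a)$ gives the convergence of $L(\th_n)$ and of $\th_n$ proved in \cite{LP}, without using the $L^p$ rate. We make no claim about moments of $L(\th_n)$. Case $(ii)$ covers the multiplicative noise of \cite[Theorem 2.2]{LP} in the same way.

\section{Application to quasi-stochastic approximation}\label{S3}

Here $(Y_n)$ is a deterministic sequence in $[0,1]^q$, $\nu$ is the Lebesgue measure, $\Delta M_n\equiv0$ and $\phi$ is constant. The sequence is {\em well distributed} if, for every continuous $f$, the average of $f(Y_n),\dots,f(Y_{n+m-1})$ tends to $\nu(f)$ uniformly in $n$ as $m\to\infty$ (see \cite{KN}). The Halton, Sobol' and Kronecker sequences have this property.

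For $\th\in\overline{\R}{}^d$, let $F_{**}(\th,y)$ be the lower limit of $F(\th',y')$ as $(\th',y')\to(\th,y)$, equality being allowed.

\begin{cor}\label{C1}
Assume that $\int F_{**}(\th,y)\,dy>0$ for every $\th\in\overline{\R}{}^d\setminus\{\th^*\}$. Then $\th_n\to\th^*$ in each of the following cases.

$(i)$ The star discrepancy satisfies $D_n^*\le\e_n$, where $\e_n\downarrow0$ and $n\e_n\g_n\to0$.

$(ii)$ The sequence is well distributed. No further condition on the steps is needed.
\end{cor}

\begin{proof}
Fix $\th\ne\th^*$. For a neighbourhood $U$ of $\th$, let $g_U$ be the lower semicontinuous envelope of $y\mapsto\inf_{\th'\in U\cap\R^d}F(\th',y)$. These bounded functions increase to $F_{**}(\th,\cdot)$ as $U$ shrinks, so $\nu(g_U)>0$ for some $U$.

Now $g_U$ is an increasing limit of continuous functions. Hence there is a polynomial $g\le g_U$ with $\nu(g)>0$. It belongs to $\V_\g$ by Lemma \ref{L2}. In case $(i)$ we use here the Koksma--Hlawka inequality \cite{KN}, which bounds the error of the average of $g$ by a constant times $D_n^*$. Theorem \ref{T1} applies.
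\end{proof}

At a finite $\th$, the assumption is just $\ps{\nabla L}{h}(\th)>0$, provided $H$ is continuous at $(\th,y)$ for almost every $y$. Neither finite variation nor Lipschitz continuity of $H$ is used, and every $a\in(0,1]$ is admissible in case $(ii)$. By comparison, (\ref{LPstep}) requires $a>1-\frac1{2q}$ for the Lipschitz integrands of \cite[Section 3]{LP}.

\section{Applications to random innovations}\label{S4}

\subsection{Ergodic innovations without a rate}

In this subsection we assume that $\frac1n\sum_{k<n}f(Y_k)\to\nu(f)$ $a.s.$ for each $f\in L^1(\nu)$. This covers stationary ergodic sequences and positive Harris chains. We also assume that $\phi\in L^1(\nu)$ and $\sup_nn\g_n<\infty$.

For $\th\in\overline{\R}{}^d$, let $F_*(\th,y)$ be the lower limit of $F(\th',y)$ as $\th'\to\th$, equality being allowed.

\begin{cor}\label{C2}
If $\nu(F_*(\th,\cdot))>0$ at every point at infinity, then $(\th_n)$ is $a.s.$ bounded. If this inequality holds at every finite $\th\ne\th^*$ then, $a.s.$, $\th_n\to\th^*$ or $|\th_n|\to\infty$. If it holds at all these points, then $\th_n\to\th^*$ $a.s.$
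\end{cor}

\begin{proof}
By Lemma \ref{L2}$(i)$, $\V_\g=L^1(\nu)$. The functions $\inf_{\th'\in U\cap\R^d}F(\th',\cdot)$ are universally measurable and bounded by $C\phi$. They increase to $F_*(\th,\cdot)$ as $U$ shrinks to $\th$, so one of them has a positive integral. Replacing it by $-C\phi$ on a Borel null set gives a Borel minorant $g$ with $\nu(g)>0$. Theorem \ref{T1} applies.
\end{proof}

\noindent{\bf Example.} In quantile regression with instruments, $y=(w,x,z)$ and
\[
H(\th,y)=w\,({\bf 1}_{\{z\le\ps{\th}{x}\}}-p).
\]
This update is discontinuous, its scaling limit is zero, and (\ref{pathwise}) fails in general when $w\ne x$. Take $\alpha=0$ and $L=|\th-\th^*|^2$. Suppose that $\E|w|<\infty$ and that the events $\{z=\ps{\th}{x}\}$ and $\{\ps{e}{x}=0\}$, $|e|=1$, are null. Then the procedure converges for any stationary ergodic data as soon as
\[
\ps{\th-\th^*}{h(\th)}>0\ \mbox{ for }\th\ne\th^*,\qquad\E\big[\ps{e}{w}({\bf 1}_{\{\ps{e}{x}>0\}}-p)\big]>0\ \mbox{ for }|e|=1 .
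\]

\medskip
The next result removes, for these innovations and steps, the Lipschitz assumption of \cite[Theorem 7]{LCZ}. No function $L$ is given in advance.

\begin{cor}
Assume the growth conditions on $H$ and $\Delta M_n$ with $1+|\th|$ in place of $\ell(\th)$. Suppose that for each unit vector $x$, and for $\nu$-a.e.\ $y$, $H(tx',y)/t\to H_\infty(x,y)$ as $t\to\infty$ and $x'\to x$. Put $h_\infty(tx)=t\,\nu(H_\infty(x,\cdot))$ for $t\ge0$. If $0$ is asymptotically stable for $\dot x=-h_\infty(x)$, then $(\th_n)$ is $a.s.$ bounded.
\end{cor}

\begin{proof}
By dominated convergence, $h(tx')/t\to h_\infty(x)$ as $t\to\infty$ and $x'\to x$. Hence $h_\infty$ is continuous. It is also positively homogeneous of degree one.

For such an asymptotically stable field, Rosier's theorem \cite{Ros} provides a positive definite function $L$, homogeneous of degree $2$ and smooth off $0$, with $\ps{\nabla L}{h_\infty}>0$ off $0$. This $L$ satisfies our standing assumptions, and $\Lambda\asymp1+|\th|$. With $\alpha=1$, at the point at infinity in the direction $x$,
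\[
\nu(F_*)=\frac{\ps{\nabla L(x)}{h_\infty(x)}}{2L(x)}>0 .
\]
Corollary \ref{C2} applies.
\end{proof}

\noindent{\bf Remarks.} Two assumptions of Corollary \ref{C2} cannot be dropped, even for i.i.d.\ innovations.

$\rhd$ {\em The step} (compare \cite{JOP}). If $n\g_n$ is unbounded, choose $n_i$ with $\g_{n_i}\le1$ and $n_i\g_{n_i}\ge4^i$, $i\ge1$. Let $Y_n$ take the value $1/\g_{n_i}$ on disjoint events of probabilities $2^{-i}\g_{n_i}$, and $0$ elsewhere. Then $\E\,Y_n=1$, and $\sum_n\P(\g_{n+1}Y_n\ge1)\ge2^i$ for every $i$. So $\g_{n+1}Y_n\ge1$ infinitely often, and the procedure with $H=\th-y$ does not converge.

$\rhd$ {\em The condition at infinity.} Let $\g_n=1/n$. Let the $Y_n$ be centred and bounded above, with $\P(Y_n<-t)=1/(t\log^2t)$ for large $t$. The means of the $Y_k$ truncated at level $k$ eventually exceed $1/\log k$. The usual truncation argument then gives $X_n=\sum_{k<n}\g_{k+1}Y_k\to+\infty$ $a.s.$

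By Egorov's theorem there are deterministic $b_n\uparrow\infty$ such that, with positive probability, $X_n\ge b_n$ for all $n$. Choose $h$ odd, continuous, positive on $(0,\infty)$, and decreasing so fast on $[1,\infty)$ that $\sum_n\g_{n+1}h(1+b_n-b_0)\le1$. Take $H=h(\th)-y$ and $\th_0=2-b_0$. On that event, induction gives $\th_n\ge1+b_n-b_0\to\infty$.

\subsection{Stationary innovations with a rate}

\begin{cor}\label{C4}
Consider the assumptions of \cite[Theorem 2.1]{LP}, including the strict Lyapunov condition but not the step condition, with $p\ge2$ and $\e_n=n^{-\beta}$. If $(Y_n)$ is stationary, then $\th_n\to\th^*$ $a.s.$ for $\g_n=cn^{-a}$ whenever $\frac1{1+\beta}<a\le1$.
\end{cor}

\begin{proof}
By stationarity, the $L^2$ rate of $H(\th^*,\cdot)$ holds from every starting time. Proposition \ref{P1}$(i)$ gives $(A_\infty)$ and (II), and $r=a\beta>1-a$. Since $a>1/2$, (\ref{mart}) holds. Theorem \ref{T2}$(b)$ applies.
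\end{proof}

For $\beta=1/2$ the range is $a>2/3$, instead of $a>3/4$.

\section{Examples: optimality of the steps}\label{S5}

In this section $\alpha=1$, $L=|\th|^2$, $\Delta M_n\equiv0$, $\phi$ is constant, and $\g_n=n^{-a}/100$ with $0<a<1$. (For $a=1$ the conditions on $r$ in Theorem \ref{T2} always hold.) When $\kappa=\infty$, we read $\kappa/(1+\kappa)$ as $1$.

\begin{theo}\label{T3}
Let $\beta\in(0,1]$, $s\in(0,\infty]$ and $\kappa\in[0,\infty]$. Choose case {\rm(I)} or {\rm(II)}, and suppose that $r\le\frac{\kappa}{1+\kappa}(1-a)$.

\noindent$(a)$ There is a procedure satisfying $(A_s)$ and the chosen averaging condition for which $|\th_n|\to\infty$. The function $D$ depends on $\th$ only, and it is continuous and positive off $0$. If $\kappa<\infty$, then $D\ge c_0(1+V)^{-\kappa}$ outside a ball. One can take $d=2$, bounded deterministic innovations, and $H(\cdot,y)$ smooth.

\noindent$(b)$ In case {\rm(II)} with $\beta<1$, there is such a procedure with stationary ergodic innovations, $d=3$ and $H$ Borel.

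\noindent$(c)$ If $s=\kappa=\infty$ and $r>0$, both examples can be modified so as to satisfy all the assumptions of \cite[Theorem 2.1]{LP} except (\ref{LPstep}).
\end{theo}

By $(c)$, the theorem of \cite{LP} fails for $1-\beta<a\le1-\beta/2$. For $\beta<1$, Corollary \ref{C4} fails for every $a\le1/(1+\beta)$. The mechanism is a resonance: the procedure rotates around $0$, and the innovations push it outwards at the frequency of the rotation.

\begin{proof}
If $r<0$, which can only happen in case (I), we replace $r$ by $0$.

\step{First step} {\em an escape criterion.} For $v\ge1$, put
\[
\rho(v)=\rho_0(1+v)^{-\kappa}\ \mbox{ if }\kappa<\infty,\qquad\rho(v)=\rho_0v\exp(-v^2)\ \mbox{ if }\kappa=\infty,
\]
where $0<\rho_0\le1/8$. This function is non-increasing. Let $c_1,C_1>0$ and $P_n=c_1\sum_{k=1}^nk^{-a-r}$, which tends to infinity. Consider a sequence with $v_0=1+C_1$ such that, whenever $v_0,\dots,v_{n-1}\ge1$,
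\begin{equation}\label{esc}
v_n\ge v_0-C_1+2P_n-\sum_{k<n}\g_{k+1}\rho(v_k).
\end{equation}
We claim that $v_n\ge1+P_n$ for all $n$, provided $\rho_0$ is small enough in terms of $a,r,\kappa,c_1$.

If $\kappa<\infty$, then $1+P_k\asymp(k+1)^{1-a-r}$ and $\kappa(1-a-r)\ge r$. If $\kappa=\infty$, then $P_k$ grows at least like $\log k$. In both cases $\rho(1+P_k)\le c_1(k+1)^{-r}$ for all $k$ when $\rho_0$ is small. The claim follows by induction.

\step{Second step} {\em two planar fields.} Identify $\R^2$ with ${\mathbb C}$ and write $z=|z|e^{\ii\psi}$. Let $w(\psi,y)$ be real and $2\pi$-periodic in $\psi$, with $|w|\le1/8$. Let $\tau$ be real and bounded. Let $\tilde\rho$ be smooth, radial and positive, and equal to $\rho(\log|z|)$ when $\log|z|\ge1$. Let $\zeta$ be a smooth cut-off with values in $[0,1]$, equal to $0$ near $0$ and to $1$ on $\{|z|\ge1\}$. For $(a)$ and $(b)$ we use
\[
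H^\times(z,y)=z\big(\tilde\rho(z)+\zeta(z)w(\psi,y)-\ii\tau\big),\qquad v=\log|z| .
\]
For $(c)$ we will have $w={\rm Re}(W(y)e^{-\ii\psi})$ with $|W|\le1/8$, and we use
\[
H^+(z,y)=z\big(\rho_0\exp(-|z|^2)-\ii\tau\big)+W(y),\qquad v=|z| .
\]
Write $w_n=w(\psi_n,Y_n)$. In both cases, if $v_n\ge1$,
\begin{equation}\label{ratio}
z_{n+1}/z_n=1-\g_{n+1}b_n+\ii\g_{n+1}(\tau-b_n'),\qquad|b_n|\le1/4,\quad|b_n'|\le1/8 .
\end{equation}
For $H^\times$, $b_n=\rho(v_n)+w_n$ and $b_n'=0$. For $H^+$, $b_n=(\rho(v_n)+w_n)/v_n$ and $b'_n={\rm Im}(W(Y_n)/z_n)$. Bounding the modulus from below by the real part gives
\begin{equation}\label{rad}
v_{n+1}\ge v_n-\g_{n+1}(\rho(v_n)+w_n)-\g_{n+1}^2 .
\end{equation}
The last term is not needed for $H^+$. Nor is it needed for $H^\times$ when $\tau=1$, because $(1-\g b)^2+\g^2\ge\exp(-2\g b)$ for $|b|\le1/4$ and $0\le\g\le1$.

\step{Third step} {\em proof of $(a)$.} Take $\tau=1$ and, for $|y|\le1/8$,
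\[
w(\psi,y)=y\cos(\lambda(y)\psi),\qquad\lambda(y)=\lfloor|8y|^{-1/s}\rfloor .
\]
Here $\lambda=1$ if $s=\infty$, and $w(\psi,0)=0$. By (\ref{ratio}), the increments of $\psi_n$ lie in $[\g_{n+1}/2,2\g_{n+1}]$.

Put $Y_0=0$. For $N$ a power of $2$, we define $Y_n$ on $[N,2N)$ as follows. Let
\[
A=N^{-r}/8,\qquad\lambda=\lambda(A)=\lfloor N^{r/s}\rfloor,\qquad M=\lfloor1/(4\lambda\g_N)\rfloor .
\]
Since $r/s\le a$, we have $\lambda\g_N\le1/100$ and $M\asymp N^{a-r/s}$. The increments of $\lambda\psi_n$ lie in $[\lambda\g_N/4,2\lambda\g_N]$. A {\em cycle} consists of four stages:
\begin{itemize}
\item put $Y_n=0$ until $\lambda\psi_n\in[0,\frac12)$ modulo $2\pi$;
\item put $Y_n=-A$ for $M$ steps;
\item put $Y_n=0$ until $\lambda\psi_n\in[\pi,\pi+\frac12)$ modulo $2\pi$;
\item put $Y_n=A$ for $M$ steps.
\end{itemize}
During a cycle $\lambda\psi_n$ advances by at most $3\pi+1<11$, so a cycle lasts at most $220M$ steps. We run cycles as long as $220M$ steps remain before $2N$, and then put $Y_n=0$.

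Whenever $Y_n\ne0$, $\lambda\psi_n$ lies in $[0,1]$ or in $[\pi,\pi+1]$ modulo $2\pi$, so $-w_n\ge A/2$. As $M=o(N)$, there are at least $N/(440M)$ cycles for large $N$. Then
\[
-\sum_{N\le n<2N}\g_{n+1}w_n\ge\frac{N\g_NA}{880}\asymp N^{1-a-r}.
\]
Since $-w_n\ge0$ for all $n$, (\ref{esc}) holds with constants $c_1,C_1$ independent of $\rho_0$ and $v_0$. By the first step, $|\th_n|\to\infty$.

It remains to check the assumptions. We have $F=\frac{|z|^2}{1+|z|^2}(\tilde\rho+\zeta w)$. Take
\[
D=\frac{|z|^2}{1+|z|^2}\,\tilde\rho,\qquad G_u=\frac{|z|^2}{1+|z|^2}\,\zeta w\,{\bf 1}_{\{\lambda(y)\le1/u\}} .
\]
If $\lambda(y)>1/u$ then $|y|\le u^s$, so $(A_s)$ holds. The function $D$ has the required properties.

The sum of the $G_u(\cdot,Y_k)$ over a whole interval $[N,2N)$ vanishes. Over at most $m$ consecutive indices inside such an interval, its norm $\|\cdot\|_u$ is at most $C|\sum Y_k|\le CA\min(m,M)$. Any interval of indices meets at most two of the intervals $[N,2N)$ incompletely.

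In case (I), $AM\le CN^{a-r-r/s}\le CN^{1-\beta}$. In case (II), $A\min(m,M)\le AM^\beta m^{1-\beta}\le Cm^{1-\beta}$, because $\beta(a-r/s)=r$. So the chosen averaging condition holds.

\step{Fourth step} {\em proof of $(b)$.} Let $\omega$ be uniform on the group $\Z_2$ of $2$-adic integers, which we embed in $\R$ as a Cantor set. The sequence $Y_n=\omega+n$ is stationary and ergodic. For $l\ge1$, put $e_l(y)=\exp(2\pi\ii y2^{-l})$, $t_l=\lfloor\beta l/s\rfloor$ and $\lambda_l=2^{t_l}$. Define
\[
w(\psi,y)=-A\sum_{l\ge1}2^{-\beta l}\,{\rm Re}\big(e_l(y)e^{-\ii\lambda_l\psi}\big),\qquad A=(2^\beta-1)/8 .
\]
Let $\th=(z,x)\in{\mathbb C}\times\R$ and $H(\th,y)=(H^\times(z,y),x)$. The bounded function $\tau=\tau(\th,y)$ is chosen below; it does not enter $F$. Take
\[
D=\frac{|z|^2\tilde\rho+x^2}{1+|\th|^2},\qquad G_u=\frac{|z|^2\zeta w_u}{1+|\th|^2},
\]
where $w_u$ keeps only the terms of $w$ with $\lambda_l\le1/u$. Considering $|x|\ge|z|$ and $|x|<|z|$ separately shows that $D$ has the required lower bound. Since $2^{-\beta l}\le\lambda_l^{-s}$, we have $|w-w_u|\le Cu^s$, which gives $(A_s)$. The sum of $m$ consecutive $e_l(Y_k)$ is at most $\min(m,2^l)$ in modulus. Hence
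\[
\sigma^u_{n,m}\le C\sum_l2^{-\beta l}\min(m,2^l)\le Cm^{1-\beta},
\]
which gives (II).

We now prescribe the argument of $z_n$. Write $j'=j+t_j$, and let $n_j$ be the first $n\ge2^{j'/a}$ with $Y_n\equiv0$ modulo $2^{j'}$. Then $0\le n_j-2^{j'/a}\le2^{j'}$. As $a<1$, there is a deterministic $j_0\ge3$ such that $n_j$ increases for $j\ge j_0$. For these $j$ and for $n_j\le n<n_{j+1}$, uniformly in $\omega$,
\[
\g_{n+1}\asymp2^{-j'},\qquad n^{-r}\asymp2^{-\beta j}.
\]
Put $p_n=e_{j'}(Y_n)$ for $n_j\le n<n_{j+1}$, and $p_n=1$ for $n<n_{j_0}$. At the times $n_j$ the two adjacent formulas both give $1$. Hence $p_{n+1}=p_ne^{\ii\delta_n}$ with $0\le\delta_n\le\min(\pi/4,C\g_{n+1})$.

Start from $x_0=1$ and $z_0$ real and positive. The numbers $x_n=\prod_{k\le n}(1-\g_k)$ are distinct, so a point $(\th,y)$ with $x=x_n$ determines $n$ and $\omega=y-n$. At such a point, if $v\ge1$, put
\[
\tau=b_n'+(1-\g_{n+1}b_n)\tan(\delta_n)/\g_{n+1},
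\]
where $b_n$ and $b_n'$ are evaluated at $(z,y)$. Put $\tau=0$ elsewhere. This function is bounded and Borel. By (\ref{ratio}), $e^{\ii\psi_n}=p_n$ as long as $v_0,\dots,v_{n-1}\ge1$.

Let $n_j\le n<n_{j+1}$. We split the series defining $-w_n$ into three parts.
\begin{itemize}
\item The term $l=j$ equals $A2^{-\beta j}$, because $p_n^{\lambda_j}=e_j(Y_n)$.
\item Let $l\ne j$ and $k=j'-t_l\ge1$. Then $k\ne l$, and $p_n^{\lambda_l}=e_k(Y_n)$. The sequence $e_l(Y_n)\overline{e_k(Y_n)}$ is geometric with ratio $\exp(2\pi\ii(2^{-l}-2^{-k}))$. Its sums over intervals are therefore at most $2^{\min(l,k)}\le2^{\min(l,j)}$. Now $\sum_l2^{-\beta l}2^{\min(l,j)}\le C2^{(1-\beta)j}$. By summation by parts, these terms together contribute $O(2^{-\beta j})$ to the sum of the $\g_{n+1}w_n$ over any initial segment of $[n_j,n_{j+1})$. This is summable in $j$.
\item The terms with $t_l\ge j'$, which exist only if $s<\infty$, have total size $O(2^{-sj'})=o(2^{-\beta j})$.
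\end{itemize}
Moreover $r\le a\beta<a$, so $\g_n^2=o(n^{-a-r})$. With (\ref{rad}), this gives (\ref{esc}) with deterministic constants independent of $\rho_0$ and $v_0$. Hence $|\th_n|\to\infty$ for every $\omega$.

\step{Fifth step} {\em proof of $(c)$.} When $s=\infty$, the two functions $w$ above have the form ${\rm Re}(W(y)e^{-\ii\psi})$, with $W(y)=y$ and $W=-A\sum_l2^{-\beta l}e_l$ respectively. Replace $H^\times$ by $H^+$. The proofs of escape use only (\ref{ratio}) and (\ref{rad}), so they are unchanged.

The new $H$ has linear growth, and
\[
\ps{\nabla L(\th)}{H(\th,y)-H(0,y)}=2\rho_0|z|^2\exp(-|z|^2)+2x^2,
\]
where $x=0$ in the first example. This is the strict pathwise Lyapunov condition with $\th^*=0$. The partial sums of $W(Y_k)$ are bounded by $Cn^{1-\beta}$, and $\nu(W)=0$. Finally the empirical measures converge weakly to $\nu$. In the first example $\nu=\delta_0$, since $r>0$ gives $Y_n\to0$. In the second, $\nu$ is the Haar measure.
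\end{proof}

\noindent{\bf Remarks.} $\rhd$ For $s=1$, the function $H$ of $(a)$ is Lipschitz in $\th$, uniformly in $y$. In case (I), taking $\kappa=\infty$ shows that (\ref{pathwise}) cannot simply be replaced by $\ps{\nabla L}{h}>0$ under the step condition (\ref{LPstep}): the procedure may escape for $1-\beta/2<a\le1-\beta/3$.

$\rhd$ The stationary example uses a discontinuous $H$. We do not know whether the thresholds of case (II) remain optimal when the innovations are required to be stationary and $H$ to be smooth at the same time.

\end{document}
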